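\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\act}{\triangleright}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\gr}{gr}

\title{Obstructions to Partial Actions of Pointed Hopf Algebras}
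\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a pointed Hopf algebra $\cH$ over a field $K$, with group of group-like elements $G$, we attach to it a family of subgroups of $G$ which determines the image of the partial group algebra $K_{par}G$ in $\cH_{par}$. The families that occur are shown to be exactly the non-empty Chabauty closed ones which are stable under conjugation and under passage to larger subgroups. In particular, a Hopf algebra all of whose partial representations are global need not be connected, which answers a question of Ferrazza, Hautekiet and Alves Neto. Every pointed Hopf algebra embeds in such a Hopf algebra with the same coradical. There are non-connected Noetherian examples over every field, and finite-dimensional ones in every positive characteristic. We also show that $K_{par}G$ embeds in $\cH_{par}$ whenever one component of the third homology of the diagram of $\cH$ vanishes.
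\end{abstract}

\maketitle

\section{Introduction}

Partial representations of a group $G$ arose in the theory of $C^*$-algebras \cite{E}, and their algebraic study began in \cite{DEP} (see also the survey \cite{D}). They are the modules over the partial group algebra $K_{par}G$. For a finite group this algebra is a direct sum of matrix algebras over the group algebras of the subgroups of $G$, and every subgroup takes part in the decomposition \cite{DEP}. Partial actions were carried over to Hopf algebras in \cite{CJ} and globalized in \cite{AB}. The partial representations of a Hopf algebra $\cH$ are governed by an algebra $\cH_{par}$, which is a partial smash product $\cB\#\cH$ \cite{ABV}. For later developments see \cite{ANA}, \cite{BHSV}, \cite{BHV} and \cite{FHN}.

In \cite{DJ} Dokuchaev and Jerez defined the partial homology and cohomology of a cocommutative Hopf algebra as $\Tor^{\cH_{par}}_\bullet(\cB,-)$ and $\Ext_{\cH_{par}}^\bullet(\cB,-)$, and related them to the Hochschild (co)homology of partial smash products. Any theory of this kind differs from the classical one only if $\cB\neq K$, that is, only if $\cH$ has a partial representation which is not global. It is therefore a basic problem to decide which Hopf algebras have one. Enveloping algebras of Lie algebras do not \cite{ABV}, and Ferrazza, Hautekiet and Alves Neto proved the same for all connected Hopf algebras \cite{FHN}. They asked whether the converse holds \cite[Section 2.2]{FHN}. They confirmed it for Hopf algebras with bijective antipode having a non-trivial cosemisimple quotient, and hence for finite-dimensional complex Hopf algebras with the Chevalley property.

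We show that the converse is false, and we determine the exact extent to which it fails for pointed Hopf algebras. Let $\cH$ be pointed, with group of group-like elements $G$. When $G$ is finite, $\cH_{par}$ is a direct sum of ideals indexed in the same way as the summands of $K_{par}G$ \cite{ANA}. It turns out that many of these ideals may be zero. For an arbitrary group $G$ we find all the quotients of $K_{par}G$ which can appear as its image in $\cH_{par}$.

Section~\ref{sec:prelim} collects the facts we need about partial actions and pointed Hopf algebras. In Section~\ref{sec:adm} we introduce the family $\Sigma(\cH)$ of the \emph{admissible} subgroups of $G$, using the action of $G$ on the central idempotents of $\cH$-module algebras. By Theorem~\ref{t_image} this family determines the kernel of $K_{par}G\to\cH_{par}$. The kernel is zero exactly when every subgroup is admissible, and $\cH_{par}=\cH$ exactly when $G$ is the only admissible subgroup.

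Section~\ref{sec:homology} gives a homological condition under which nothing is lost. The diagram $R$ of $\cH$ is a $G$-graded algebra, and Theorem~\ref{t_tor} states that
\[
 \Tor_3^R(K,K)_{1_G}=0 \quad\Longrightarrow\quad K_{par}G\to\cH_{par}\ \text{ is injective}.
\]
The proof applies Gerstenhaber's obstruction argument \cite{G} to the injective hull of the trivial comodule. With the help of \cite{AGI}, we also obtain the injectivity for all finite-dimensional complex pointed Hopf algebras with abelian $G$ (see Example~\ref{ex:cocycle}).

In Section~\ref{sec:example} we show that the obstruction does occur. Theorem~\ref{t_small} exhibits, over any field, a Noetherian pointed Hopf algebra with three group-like elements all of whose partial representations are global. In characteristic $p$ it has a quotient of dimension $3p^5$ with the same properties. The example is an iterated Hopf--Ore extension of the kind considered in \cite{P}. Its relations are modelled on Drinfeld's coboundary Poisson brackets \cite{Dr}, for a tensor which satisfies the modified, but not the classical, Yang--Baxter equation.

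The main result is proved in Section~\ref{sec:main}. For a finite set $E\subseteq G$ we adjoin to $\cH$ a few generators and relations. By Proposition~\ref{p_obstruction} they force every admissible subgroup to meet $E$, and by Proposition~\ref{p_realization}, if one starts with $KG$, they impose no other restriction. This leads to Theorem~\ref{t_main}, which holds for every field and every group $G$:
\begin{itemize}
\item a family of subgroups of $G$ is of the form $\Sigma(\cH)$ if, and only if, it is non-empty, closed in the Chabauty topology, and stable under conjugation and under passage to larger subgroups;
\item every pointed Hopf algebra is a Hopf subalgebra of a pointed Hopf algebra $\cH'$ with the same group-like elements such that $\cH'_{par}=\cH'$.
\end{itemize}
Our methods leave the question of \cite{FHN} open for general finite-dimensional Hopf algebras in characteristic zero.

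\underline{Throughout the article} $K$ is a field, and algebras are associative and unital.

\section{Preliminaries}\label{sec:prelim}

We fix the notation and record some facts about partial actions and about pointed Hopf algebras.

\subsection{Partial actions and central idempotents}

\begin{definition}\cite[Definition 3.1]{ABV}
A \emph{partial representation} of a Hopf algebra $\cH$ in an algebra $D$ is a linear map $\pi:\cH\to D$ with $\pi(1)=1$ such that, for all $h,k\in\cH$,
\begin{align*}
\pi(h)\pi(k_{(1)})\pi(S(k_{(2)}))&=\pi(hk_{(1)})\pi(S(k_{(2)})),\\
\pi(h_{(1)})\pi(S(h_{(2)}))\pi(k)&=\pi(h_{(1)})\pi(S(h_{(2)})k),\\
\pi(h)\pi(S(k_{(1)}))\pi(k_{(2)})&=\pi(hS(k_{(1)}))\pi(k_{(2)}),\\
\pi(S(h_{(1)}))\pi(h_{(2)})\pi(k)&=\pi(S(h_{(1)}))\pi(h_{(2)}k).
\end{align*}
It is \emph{global} if it is an algebra homomorphism.
\end{definition}

The universal partial representation is denoted by $\cH\to\cH_{par}$, $h\mapsto[h]$. We write $\cB$ for the subalgebra of $\cH_{par}$ generated by the elements $e_h=[h_{(1)}][S(h_{(2)})]$.

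\begin{definition}(see \cite{CJ}, \cite{ABV}).
A \emph{symmetric partial action} of $\cH$ on an algebra $D$ is a linear map $h\otimes d\mapsto h\cdot d$ such that $1_{\cH}\cdot d=d$ and
\begin{gather*}
h\cdot(dd')=(h_{(1)}\cdot d)(h_{(2)}\cdot d'),\\
h\cdot(k\cdot d)=(h_{(1)}\cdot1_D)(h_{(2)}k\cdot d)=(h_{(1)}k\cdot d)(h_{(2)}\cdot1_D).
\end{gather*}
\end{definition}

Global actions will be written $h\act r$. The antipode of a pointed Hopf algebra is bijective, so the next proposition applies to all the Hopf algebras that we consider.

\begin{proposition}\label{p_known}
Let $\cH$ be a Hopf algebra with bijective antipode.
\begin{enumerate}[(i)]
\item \cite[Theorem 4.8]{ABV} There is a symmetric partial action of $\cH$ on $\cB$ with $h\cdot 1=e_h$. The elements $b[h]$, with $b\in\cB$ and $h\in\cH$, span $\cH_{par}$, and $b[h]\mapsto be_{h_{(1)}}\otimes h_{(2)}$ is a linear embedding $\cH_{par}\to\cB\otimes\cH$.
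\item \cite[Example 3.5]{ABV} A symmetric partial action on $D$ is a partial representation in $\End_K(D)$, under which $e_h$ acts as the left multiplication by $h\cdot1_D$.
\item \cite{AB} If $T$ is a central idempotent of an $\cH$-module algebra $A$, then $h\cdot d=T(h\act d)$ is a symmetric partial action on $TA$. Every symmetric partial action is of this form.
\end{enumerate}
\end{proposition}

In (iii) one embeds $D$ in the convolution algebra $\Hom(\cH,D)$ by $\varphi(d)(h)=h\cdot d$, lets $\cH$ act by $(k\act f)(h)=f(hk)$, and takes for $A$ the subalgebra generated by $\cH\act\varphi(D)$, with $T=\varphi(1_D)$.

As in \cite{FHN}, we say that $\cH$ \emph{has no partiality} if all its partial representations are global. Then $\cH_{par}=\cH$, $\cB=K$, and every symmetric partial action of $\cH$ is global.

\begin{proposition}\label{p_FHN}\cite[Section 2.1]{FHN}
A Hopf algebra has no partiality if, and only if, $e_h=\varepsilon(h)1$ for all $h$ in its coradical.
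\end{proposition}

\subsection{Some background on pointed Hopf algebras}

We use two standard consequences of the coradical filtration (see \cite[Chapter 5]{M}).

\begin{lemma}\label{l_pointed}
\begin{enumerate}[(i)]
\item Suppose that a bialgebra is generated, as an algebra, by a pointed subcoalgebra whose group-like elements form a group $G$. Then it is a pointed Hopf algebra with coradical $KG$.
\item An idempotent of a convolution algebra $\Hom(\cH,A)$ which vanishes on the coradical of $\cH$ is zero.
\end{enumerate}
\end{lemma}

For a group-like element $t$, we call $a$ \emph{$t$-primitive} if $\Delta(a)=a\otimes1+t\otimes a$. If $a$ is $t$-primitive, $b$ is $s$-primitive and
\begin{equation}\label{e_comm}
st=ts,\qquad sa=as,\qquad tb=bt,
\end{equation}
then the commutator $[a,b]=ab-ba$ is $st$-primitive.

A square matrix $M$ over a bialgebra is \emph{multiplicative} if $\Delta(M_{ij})=\sum_kM_{ik}\otimes M_{kj}$ and $\varepsilon(M_{ij})=\delta_{ij}$. For a module algebra $A$, the map $r\mapsto M\act r=(M_{ij}\act r)$ is then an algebra homomorphism from $A$ to a matrix algebra over $A$. In matrix formulas we identify an element of an algebra with the corresponding multiple of the identity matrix.

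\begin{lemma}\label{l_coideal}
Let $M$ be a multiplicative matrix, let $X$ be a matrix over $K$ of the same size, and let $a$ be $t$-primitive, where $t$ commutes with the entries of $M$. Then the entries of $N=[a,M]-XM+tMX$ span a coideal.
\end{lemma}

\begin{proof}
We have $\Delta([a,M_{ij}])=\sum_k([a,M_{ik}]\otimes M_{kj}+tM_{ik}\otimes[a,M_{kj}])$. Moreover, $\sum_k(tMX)_{ik}\otimes M_{kj}=\sum_ktM_{ik}\otimes(XM)_{kj}$. Therefore,
\[
\Delta(N_{ij})=\sum_k\bigl(N_{ik}\otimes M_{kj}+tM_{ik}\otimes N_{kj}\bigr),
\]
and clearly $\varepsilon(N_{ij})=0$.
\end{proof}

The next lemma is a local form of the classical fact that a skew derivation is inner when its automorphism moves the centre sufficiently.

\begin{lemma}\label{l_inner}
Let $T$ be a central idempotent of an $\cH$-module algebra $A$. Let $a\in\cH$ be $t$-primitive and $b\in\cH$ be $s$-primitive, where $T(t\act T)=T(s\act T)=0$. Put $u=T(a\act T)$ and $v=T(b\act T)$. Then, for all $r\in A$:
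\begin{enumerate}[(i)]
\item $T(a\act r)=ur-(t\act r)u$;
\item if \eqref{e_comm} holds, then $T([a,b]\act r)=[u,v]r-(st\act r)[u,v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $a$ to $Tr=rT$ we get
\[
(a\act T)r+(t\act T)(a\act r)=(a\act r)T+(t\act r)(a\act T),
\]
and multiplication by $T$ gives (i). Using (i) for $a$ and then for $b$,
\begin{align*}
T(ab\act r)&=u(b\act r)-(bt\act r)u\\
&=uvr-u(s\act r)v-v(t\act r)u+(st\act r)vu.
\end{align*}
Subtracting the analogous formula for $ba$ we obtain (ii).
\end{proof}

\section{Admissible subgroups of a pointed Hopf algebra}\label{sec:adm}

\underline{From now on} $\cH$ is a pointed Hopf algebra and $G$ is its group of group-like elements.

For an $\cH$-module algebra $A$, let $\Sp(A)$ be the Stone space of the Boolean algebra of the central idempotents of $A$. We identify these idempotents with the clopen subsets of $\Sp(A)$. The group $G$ acts on $A$ by automorphisms, and hence on $\Sp(A)$ by homeomorphisms.

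\begin{definition}
A subgroup of $G$ is \emph{admissible} if it contains the stabilizer of a point of $\Sp(A)$ for some $\cH$-module algebra $A$. The set of admissible subgroups is denoted by $\Sigma(\cH)$. A finite set $E\subseteq G$ is \emph{displacing} if some $\cH$-module algebra has a central idempotent $T\neq0$ with $T(g\act T)=0$ for all $g\in E$.
\end{definition}

\begin{lemma}\label{l_displacing}
\begin{enumerate}[(i)]
\item A finite subset of $G$ is displacing if, and only if, it is disjoint from some admissible subgroup.
\item A subgroup $F$ is admissible if, and only if, every finite subset of $G\setminus F$ is displacing.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of a Stone space is moved by all the elements of a finite set $E$ exactly when it has a clopen neighbourhood disjoint from its $E$-translates. This proves (i) and the ``only if'' part of (ii).

For the converse, choose for each finite $E\subseteq G\setminus F$ a pair $(A_E,T_E)$ as in the definition, and consider the $\cH$-module algebra $A=\prod_EA_E$. Let $U_E\in A$ have the component $T_{E'}$ at each $E'\supseteq E$, and zero elsewhere. The $U_E$ are non-zero central idempotents with $U_EU_{E'}=U_{E\cup E'}$. By compactness they have a common point $z\in\Sp(A)$. For $g\notin F$ we have $U_{\{g\}}(g\act U_{\{g\}})=0$, so that $gz\neq z$.
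\end{proof}

The \emph{Chabauty topology} on the set of subgroups of $G$ is the topology induced from $\{0,1\}^G$. It is compact.

\begin{definition}
A \emph{closed cofamily} in $G$ is a non-empty Chabauty closed set of subgroups which is stable under conjugation and under passage to larger subgroups.
\end{definition}

\begin{corollary}\label{c_cofamily}
$\Sigma(\cH)$ is a closed cofamily.
\end{corollary}

\begin{proof}
Taking $A=K$ we see that $G\in\Sigma(\cH)$. The two stability properties are immediate from the definition. If $F\notin\Sigma(\cH)$, then by Lemma~\ref{l_displacing} some finite $E\subseteq G\setminus F$ meets every admissible subgroup. The subgroups disjoint from $E$ form a neighbourhood of $F$ which misses $\Sigma(\cH)$.
\end{proof}

Consider the compact space $\Omega=\{\xi\subseteq G: 1\in \xi\}\subseteq\{0,1\}^G$. Recall that the subalgebra $\cB_G$ of $K_{par}G=(KG)_{par}$ generated by the $e_g$ is the algebra of locally constant functions $\Omega\to K$, where $e_g$ is the characteristic function of $\{\xi:g\in \xi\}$. Recall also that every element of $K_{par}G$ is uniquely a finite sum $\sum_gb_g[g]$ with $b_g\in\cB_Ge_g$ (see \cite{E}, \cite{DE}). For $\xi\in\Omega$ write $G_\xi=\{g\in G:g\xi=\xi\}$.

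\begin{theorem}\label{t_image}
The kernel of the natural homomorphism $K_{par}G\to\cH_{par}$ consists of the sums $\sum_gb_g[g]$ in which every $b_g$ vanishes on
\[
\Omega(\cH)=\{\xi\in\Omega: G_\xi\in\Sigma(\cH)\}.
\]
In particular, this homomorphism is injective if, and only if, every subgroup of $G$ is admissible. Moreover, $\cH$ has no partiality if, and only if, $\Sigma(\cH)=\{G\}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p_known}(i), a sum $\sum_gb_g[g]$ lies in the kernel exactly when each $b_g$ does. The kernel of $\cB_G\to\cB$ is the ideal of the functions which vanish on a certain closed set $\Omega'$. Here $\xi\in\Omega'$ if, and only if,
\[
P_{\xi,E}=\prod_{g\in E\cap \xi}e_g\prod_{g\in E\setminus \xi}(1-e_g)
\]
is non-zero in $\cB$ for every finite $E\subseteq G$ containing $1$. We have to see that $\Omega'=\Omega(\cH)$.

Let $\xi\in\Omega'$. By Proposition~\ref{p_known} we may write $\cB=TA$, with $e_g=T(g\act T)$. The $P_{\xi,E}$ are then non-empty clopen subsets of $\Sp(A)$ which decrease as $E$ grows, so they have a common point $z$. We have $\xi=\{g\in G: z\in g\act T\}$. Consequently, the stabilizer of $z$ lies in $G_\xi$, and $\xi\in\Omega(\cH)$.

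Conversely, suppose that $G_\xi$ contains the stabilizer of $z\in\Sp(A)$, and let $E\ni1$ be finite. If $g^{-1}z=k^{-1}z$, then $kg^{-1}\in G_\xi$, so $g\in \xi$ exactly when $k\in \xi$. Hence there is a clopen set $T$ such that, for $g\in E$, we have $g^{-1}z\in T$ exactly when $g\in \xi$. By Proposition~\ref{p_known}(ii), $P_{\xi,E}$ acts on $TA$ as the multiplication by a central idempotent which contains $z$. Thus $P_{\xi,E}\neq0$ and $\xi\in\Omega'$.

A subgroup $F$ is a point of $\Omega$ with $G_F=F$. Therefore, $\Omega(\cH)=\Omega$ exactly when all subgroups are admissible, and $\Omega(\cH)=\{G\}$ exactly when $\Sigma(\cH)=\{G\}$. The equality $\Omega(\cH)=\{G\}$ means that $e_g=1$ in $\cB$ for all $g\in G$, and Proposition~\ref{p_FHN} completes the proof.
\end{proof}

\section{A homological criterion for partiality}\label{sec:homology}

In this section comodules are right $\cH$-comodules, and $Q\subseteq\cH$ is an injective hull of the trivial comodule $K1$.

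\begin{proposition}\label{p_Q}
If the comodule $Q$ admits the structure of an $\cH$-comodule algebra, then every subgroup of $G$ is admissible.
\end{proposition}

\begin{proof}
Consider the category of the comodules $N$ equipped with a left $Q$-module structure such that $Q\otimes N\to N$ is colinear. The socle of the comodule $N$ is $\bigoplus_gN_g$, where $N_g$ consists of the elements with coaction $n\mapsto n\otimes g$. The comodule $Q\otimes N_g$ is injective, with socle $1\otimes N_g$. The action map $\bigoplus_gQ\otimes N_g\to N$ is thus bijective on socles and has an injective source, so it is an isomorphism. This gives a natural decomposition $N=\bigoplus_gQN_g$ in our category.

Let $A$ be the algebra of the natural endomorphisms $r=(r_N)$ of the forgetful functor from this category to vector spaces. For $h\in\cH$ define
\[
(h\act r)_N(n)=(\mathrm{id}\otimes\varepsilon)\,r_{N\otimes\cH}(n\otimes h),
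\]
where $N\otimes\cH$ is the tensor product of comodules and $Q$ acts on the first factor. The product and the unit of $\cH$ are colinear maps, so the naturality of $r$ gives $h\act(k\act r)=hk\act r$ and $1\act r=r$. Naturality with respect to the colinear maps $h\mapsto f(h_{(1)})h_{(2)}$, $f\in\cH^*$, gives
\[
r_{N\otimes\cH}(n\otimes h)=(h_{(2)}\act r)_N(n)\otimes h_{(1)}.
\]
It follows that $h\act(rr')=(h_{(1)}\act r)(h_{(2)}\act r')$. Clearly $h\act1=\varepsilon(h)1$, so $A$ is an $\cH$-module algebra.

Let $T_N$ be the projection of $N$ onto $QN_1$. It is a morphism of the category, whence $T=(T_N)$ is a non-zero central idempotent of $A$. Since $(N\otimes Kg)_1=N_{g^{-1}}\otimes g$, the map $(g\act T)_N$ is the projection onto $QN_{g^{-1}}$. Thus $T(g\act T)=0$ for all $g\neq1$, and the points of $T$ have trivial stabilizer.
\end{proof}

Let $\gr\cH$ be the graded Hopf algebra associated with the coradical filtration $(\cH_n)$, and let $\pi:\gr\cH\to KG$ be the projection. The \emph{diagram} of $\cH$ is the right coideal subalgebra
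\[
R=\{w\in\gr\cH:(\pi\otimes\mathrm{id})\Delta(w)=1\otimes w\}.
\]
We have $\gr\cH=\bigoplus_ggR$. The algebra $R$ is graded by $\mathbb N\times G$, where $w$ has $G$-degree $g$ if $(\mathrm{id}\otimes\pi)\Delta(w)=w\otimes g$. The bar complex $R^{\otimes\bullet}$ and its homology $\Tor^R_\bullet(K,K)$ inherit this grading.

\begin{lemma}\label{l_grQ}
The socle filtration $Q_n=Q\cap\cH_n$ satisfies $\gr Q=R$. If $\mu:Q\otimes Q\to Q$ is colinear and $\mu(1\otimes1)=1$, then $\mu$ respects the filtrations and $\gr\mu$ is the product of $R$.
\end{lemma}

\begin{proof}
The comodule $gQ$ is an injective hull of $Kg$. Hence $\cH=\bigoplus_ggQ$ and $\cH_n=\bigoplus_ggQ_n$. It follows that $\Delta(Q_n)\subseteq\sum_iQ_i\otimes\cH_{n-i}$, and $Q_0=K1$ gives $\gr Q\subseteq R$. Equality holds because $\bigoplus_gg\gr Q=\gr\cH=\bigoplus_ggR$.

The comodule $Q_i\otimes Q_j$ has Loewy length at most $i+j+1$, so $\mu$ maps it into $Q_{i+j}$. A colinear map $f$ with values in $R$ satisfies $f(w)=\varepsilon(f(w_{(0)}))w_{(1)}$, and is thus determined by $\varepsilon\circ f$. Both $\gr\mu$ and the product of $R$ are colinear, and for both of them this composite is $\varepsilon\otimes\varepsilon$.
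\end{proof}

\begin{theorem}\label{t_tor}
Let $\cH$ be a pointed Hopf algebra with diagram $R$. If the component of $G$-degree $1$ of $\Tor_3^R(K,K)$ is zero, then $K_{par}G\to\cH_{par}$ is injective. In particular, such an $\cH$ has no partiality if, and only if, it is connected.
\end{theorem}

\begin{proof}
By Proposition~\ref{p_Q} and Theorem~\ref{t_image} it suffices to make $Q$ a comodule algebra. Let $(F_n)$ be the tensor product filtration of $Q^{\otimes m}$. Its quotients $F_n/F_{n-1}=(R^{\otimes m})_n$ are semisimple comodules, described by their $G$-gradings. A colinear map $f:Q^{\otimes m}\to Q$ which vanishes on $F_{d-1}$ therefore sends $F_n$ into $Q_{n-d}$. In particular, it induces a linear form on $(R^{\otimes m})_d$, supported in $G$-degree $1$, which we call its \emph{symbol}. Since $Q$ is injective, every such form is a symbol.

Start with any colinear $\mu:Q\otimes Q\to Q$ with $\mu(1\otimes1)=1$, written as a product. The associator $\theta(u,v,w)=(uv)w-u(vw)$ is colinear and vanishes on $F_0$. Suppose that it vanishes on $F_{d-1}$, where $d\geq1$, and let $\phi$ be its symbol. For any bilinear product we have
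\[
u\,\theta(v,w,z)-\theta(uv,w,z)+\theta(u,vw,z)-\theta(u,v,wz)+\theta(u,v,w)z=0.
\]
Evaluating this identity on $F_d$ and using Lemma~\ref{l_grQ}, we see that $\partial\phi=0$, where $\partial$ is the differential of the dual of the bar complex of $R$. By hypothesis, $\phi=\partial\lambda$ for a form $\lambda$ on $(R^{\otimes2})_d$ supported in $G$-degree $1$. Choose $f$ with symbol $\lambda$, and replace $\mu$ by $\mu+f$. On $F_d$ the terms quadratic in $f$ vanish, and the associator changes by
\[
f(u,v)w+f(uv,w)-f(u,vw)-uf(v,w).
\]
This map vanishes on $F_{d-1}$ and has symbol $-\partial\lambda$. Thus the new associator vanishes on $F_d$.

The $d$-th step does not change $\mu$ on $F_{d-1}$, so in the limit we obtain an associative colinear product. The left and the right multiplications by $1$ are idempotent endomorphisms of the comodule $Q$. They are non-zero on its simple socle, hence injective, hence equal to the identity.
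\end{proof}

\begin{example}
The hypothesis of Theorem~\ref{t_tor} holds if $R$ has global dimension at most two. It also holds if $R$ is generated by homogeneous elements whose $G$-degrees lie in a subsemigroup of $G$ not containing $1$.
\end{example}

\begin{example}\label{ex:cocycle}
If there is a Hopf algebra projection $\cH\to KG$, then its left coinvariants form a right coideal subalgebra which is an injective hull of $K1$. Moreover, the hypothesis of Proposition~\ref{p_Q} depends only on the monoidal category of comodules. Thus $K_{par}G\to\cH_{par}$ is injective for every cocycle deformation of a pointed Hopf algebra which projects onto its coradical. By \cite{AGI}, a finite-dimensional complex pointed Hopf algebra with abelian $G$ is a cocycle deformation of $\gr\cH$. Hence the question of \cite{FHN} has a positive answer for these Hopf algebras, which include the small quantum groups.
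\end{example}

\section{A non-connected Hopf algebra without partiality}\label{sec:example}

In this section $G=\langle g\rangle$ is cyclic of odd prime order $\ell$. We index $3\times3$ matrices by $0,1,2$, and put
\[
M=\begin{pmatrix}1&x&c\\0&1&y\\0&0&g^2\end{pmatrix},\qquad
X=\begin{pmatrix}0&1&0\\0&0&0\\0&0&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0&0\\0&0&1\\0&0&0\end{pmatrix}.
\]
Make $KG\otimes K\langle x,y,c,a,b\rangle$ a bialgebra by declaring that $M$ is multiplicative and that $a,b$ are $g$-primitive. Let $\cL$ be its quotient by the following relations: the elements $x,y,c$ commute, $[a,b]=0$, and
\begin{equation}\label{e_L}
[a,M]=XM-gMX,\qquad [b,M]=YM-gMY.
\end{equation}
Explicitly, \eqref{e_L} says that
\begin{align*}
[a,x]&=1-g, & [a,y]&=0, & [a,c]&=y,\\
[b,x]&=0, & [b,y]&=g^2-g, & [b,c]&=-gx.
\end{align*}

\begin{lemma}\label{l_L}
$\cL$ is a Noetherian pointed Hopf algebra with coradical $KG$, and the ordered monomials in $x,y,c,a,b$ form a basis of $\cL$ over $KG$. If $K$ has characteristic $p>0$, then $\overline{\cL}=\cL/(x^p,y^p,c^p,a^p,b^p)$ is a pointed Hopf algebra of dimension $\ell p^5$ with coradical $KG$.
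\end{lemma}

\begin{proof}
The explicit relations define $KG$-linear derivations $\delta_a,\delta_b$ of the polynomial ring $KG[x,y,c]$. They commute, since both composites kill $x$ and $y$, while
\[
\delta_a\delta_b(c)=-g(1-g)=\delta_b\delta_a(c).
\]
Thus $\cL$ is an iterated Ore extension of $KG[x,y,c]$, which gives the basis and the Noetherian property. The commutators of the entries of $M$ span a coideal, $[a,b]$ is $g^2$-primitive, and Lemma~\ref{l_coideal} applies to \eqref{e_L}. Hence $\cL$ is a bialgebra, and Lemma~\ref{l_pointed}(i) proves the first assertion.

In characteristic $p$ the derivations $\delta_a^p$ and $\delta_b^p$ vanish on $x,y,c$, so the five $p$-th powers are central. The elements $a^p$ and $b^p$ are $g^p$-primitive, and the matrix $(M_{ij}^p)$ is multiplicative. Therefore, these powers generate a biideal, and the monomials with all exponents less than $p$ form a basis of $\overline{\cL}$ over $KG$. Lemma~\ref{l_pointed}(i) applies again.
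\end{proof}

\begin{theorem}\label{t_small}
The Hopf algebra $\cL$ is not connected and has no partiality. In positive characteristic the same is true of the finite-dimensional Hopf algebra $\overline{\cL}$.
\end{theorem}

\begin{proof}
A partial representation of $\overline{\cL}$ is also one of $\cL$, so it is enough to treat $\cL$. By Theorem~\ref{t_image} we must show that the trivial subgroup is not admissible. Suppose otherwise. Then some $\cL$-module algebra $A$ has a central idempotent $T\neq0$ whose translates $T_i=g^i\act T$, $0\leq i<\ell$, are pairwise orthogonal.

Put $U=\sum_iT_i$. The maps $h\mapsto(1-U)(h\act U)$ and $h\mapsto U(h\act(1-U))$ are convolution idempotents which vanish on $KG$. They are zero by Lemma~\ref{l_pointed}(ii), whence $h\act U=\varepsilon(h)U$. Replacing $A$ by $UA$ we may assume that $U=1$. Then, for $1\neq t\in G$ and $w\in A$,
\begin{equation}\label{e_free}
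wr=(t\act r)w\ \text{ for all } r\in A\quad\Longrightarrow\quad w=0.
\end{equation}
Indeed, taking $r=T_i$ and multiplying by $T_i$ we get $wT_i=0$.

The elements $\alpha=\sum_iT_i(a\act T_i)$ and $\beta=\sum_iT_i(b\act T_i)$ are fixed by $g$. Summing the formulas of Lemma~\ref{l_inner} over $i$ we obtain
\begin{gather*}
a\act r=\alpha r-(g\act r)\alpha,\qquad b\act r=\beta r-(g\act r)\beta,\\
0=[a,b]\act r=[\alpha,\beta]r-(g^2\act r)[\alpha,\beta].
\end{gather*}
As $g^2\neq1$, it follows from \eqref{e_free} that $[\alpha,\beta]=0$.

Consider the homomorphism $\rho(r)=M\act r$. Applying the first relation of \eqref{e_L} to $r$ gives
\[
\alpha\rho(r)-\rho(g\act r)\alpha-\rho(\alpha)\rho(r)+\rho(g\act r)\rho(\alpha)=X\rho(r)-\rho(g\act r)X.
\]
In other words, the strictly upper triangular matrix $\psi=\alpha-X-\rho(\alpha)$ satisfies $\psi\rho(r)=\rho(g\act r)\psi$. The entries $(0,1)$ and $(1,2)$ of this equality read
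\[
\psi_{01}r=(g\act r)\psi_{01},\qquad \psi_{12}(g^2\act r)=(g\act r)\psi_{12},
\]
so $\psi_{01}=\psi_{12}=0$ by \eqref{e_free}. The entry $(0,2)$ now reads $\psi_{02}(g^2\act r)=(g\act r)\psi_{02}$, so $\psi_{02}=0$ as well. Thus $\rho(\alpha)=\alpha-X$, and in the same way $\rho(\beta)=\beta-Y$. Consequently,
\[
0=\rho([\alpha,\beta])=[\alpha-X,\beta-Y]=[X,Y].
\]
The entry $(0,2)$ of $[X,Y]$ is $1_A$, which contradicts $A\neq0$.
\end{proof}

\begin{remark}
Replacing $X$ and $Y$ by zero in \eqref{e_L} gives a commutative Hopf algebra $\cL_0$ which projects onto $KG$. The coproduct of an ordered monomial is the same in $\cL$ and in $\cL_0$, so these Hopf algebras are isomorphic as coalgebras. By Example~\ref{ex:cocycle}, $K_{par}G$ embeds in $(\cL_0)_{par}$. Hence no condition on the underlying coalgebra can characterize the Hopf algebras without partiality. The same example shows that neither $\cL$ nor $\overline{\cL}$ is a cocycle deformation of a Hopf algebra which projects onto its coradical.
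\end{remark}

\section{Hopf algebras with prescribed admissible subgroups}\label{sec:main}

We return to an arbitrary pointed Hopf algebra $\cH$ with group $G$. Let $E\subseteq G$ be finite and non-empty, and fix $t\in E$. We use matrices indexed by $\{0\}\sqcup E\sqcup\{\infty\}$, viewed as $3\times3$ block matrices. Let $X$, $Y$ and $Z$ be the matrix units in the positions $(0,t)$, $(t,\infty)$ and $(0,\infty)$. Then $XY=Z$, and all other products of two of these matrices are zero. Observe that $Z$ commutes with every block upper triangular matrix whose first and last diagonal entries are equal.

Take new variables $x_g,y_g$ $(g\in E)$, $c$, $a_\pm$ and $b_\pm$, and form the matrix
\[
M=\begin{pmatrix}1&(x_g)&c\\0&\operatorname{diag}(g)&(y_g)\\0&0&1\end{pmatrix},
\]
where $g$ runs over $E$, $(x_g)$ is a row and $(y_g)$ is a column. We declare that $M$ is multiplicative and that $a_\pm$ and $b_\pm$ are $t^{\pm1}$-primitive. With $a=[a_+,a_-]$ and $b=[b_+,b_-]$, consider the relations
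\begin{enumerate}[(R1)]
\item $t$ commutes with $a_\pm$ and with $b_\pm$;
\item $[b,a_+]=[b,a_-]=0$;
\item $[a,M]=[X,M]$ and $[b,M]=[Y,M]$.
\end{enumerate}

\begin{definition}
Let $\cE$ be a set of non-empty finite subsets of $G$. We denote by $\cH\langle\cE\rangle$ the algebra obtained from $\cH$ by adjoining, for each $E\in\cE$, a separate collection of the above variables subject to (R1)--(R3).
\end{definition}

Let $W$ be the Weyl algebra with generators $s_i,\partial_i$ $(1\leq i\leq4)$, where $[\partial_i,s_j]=\delta_{ij}$. Put
\[
u_+=\partial_3,\qquad u_-=s_3\partial_1,\qquad v_+=\partial_4,\qquad v_-=s_4\partial_2.
\]
Then $[u_+,u_-]=\partial_1$, $[v_+,v_-]=\partial_2$ and $[\partial_2,u_\pm]=0$. The unitriangular matrix $U=(1+s_1X)(1+s_2Y)$ satisfies
\begin{equation}\label{e_U}
[\partial_1,U]=XU,\qquad [\partial_2,U]=(Y+s_1Z)U.
\end{equation}

\begin{lemma}\label{l_embed}
$\cH\langle\cE\rangle$ is a pointed Hopf algebra with coradical $KG$, and $\cH$ is a Hopf subalgebra of it.
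\end{lemma}

\begin{proof}
Before the relations are imposed we have a bialgebra. The relations (R1) say that the $t^{\pm1}$-primitive elements $ta_\pm t^{-1}-a_\pm$ and $tb_\pm t^{-1}-b_\pm$ vanish. Modulo (R1), the elements $a$ and $b$ are primitive and commute with $t$. Then $[b,a_\pm]$ is $t^{\pm1}$-primitive, and Lemma~\ref{l_coideal} applies to (R3). Thus $\cH\langle\cE\rangle$ is a bialgebra. In view of Lemma~\ref{l_pointed}(i), it remains to show that $\cH\to\cH\langle\cE\rangle$ is injective.

For this we extend $h\mapsto h\otimes1$ to an algebra homomorphism $\cH\langle\cE\rangle\to\cH\otimes W$. For each $E$, let $M_0$ be the diagonal part of $M$, and send
\[
a_\pm\mapsto u_\pm,\qquad b_\pm\mapsto v_\pm,\qquad M\mapsto M'=UM_0U^{-1}.
\]
This makes sense because $M'$ is block upper triangular with the same diagonal blocks as $M$. The relations (R1) and (R2) are clearly preserved. By \eqref{e_U},
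\[
[\partial_1,M']=[X,M'],\qquad [\partial_2,M']=[Y+s_1Z,M']=[Y,M'],
\]
so (R3) is preserved too.
\end{proof}

\begin{proposition}\label{p_obstruction}
No member of $\cE$ is displacing for $\cH\langle\cE\rangle$.
\end{proposition}

\begin{proof}
Let $E\in\cE$, and let $T$ be a central idempotent of a module algebra $A$ such that $T(g\act T)=0$ for all $g\in E$. We have to show that $D=TA$ is zero. The primitive elements $a$ and $b$ act by derivations, so they kill $T$ and preserve $D$.

Since $T(t\act T)=0$, we also have $T(t^{-1}\act T)=0$. By Lemma~\ref{l_inner}(ii),
\[
a\act r=[\alpha,r]\quad\text{and}\quad b\act r=[\beta,r]\qquad\text{for all } r\in D,
\]
where $\alpha=[T(a_+\act T),T(a_-\act T)]$ and $\beta=[T(b_+\act T),T(b_-\act T)]$. By (R2),
\[
b\act\bigl(T(a_\pm\act T)\bigr)=T(a_\pm b\act T)=0.
\]
Hence $b\act\alpha=0$, that is, $[\alpha,\beta]=0$.

For $r\in D$ put $\rho(r)=T(M\act r)$. This is a linear and multiplicative map from $D$ to the matrices over $D$. The matrix $\rho(r)$ is block upper triangular, with diagonal blocks $r,0,r$. Applying (R3) to $r$ and multiplying by $T$, we get
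\[
[\alpha,\rho(r)]-[\rho(\alpha),\rho(r)]=[X,\rho(r)],
\]
and similarly for $\beta$ and $Y$. Thus the matrices
\[
\psi=\alpha-X-\rho(\alpha)\quad\text{and}\quad\psi'=\beta-Y-\rho(\beta)
\]
over $D$ commute with $\rho(D)$. Therefore,
\begin{equation}\label{e_Z}
Z=[\alpha-X,\beta-Y]=[\psi+\rho(\alpha),\psi'+\rho(\beta)]=[\psi,\psi']+\rho([\alpha,\beta])=[\psi,\psi'].
\end{equation}

Consider the idempotent $P=\rho(T)$, which commutes with $\psi$ and $\psi'$. The middle diagonal block of $P$ is zero, and so are the first and the last diagonal entries of $\psi$ and $\psi'$. Hence $P\psi$ and $P\psi'$ are strictly block upper triangular. In the product
\[
P\psi\psi'=(P\psi)\,P\,(P\psi')
\]
only the entry $(0,\infty)$ can be non-zero. This entry has the middle diagonal block of $P$ as a factor, so $P\psi\psi'=0$. Likewise $P\psi'\psi=0$, and \eqref{e_Z} gives $PZ=0$. The entry $(0,\infty)$ of $PZ$ is $T$, whence $T=0$.
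\end{proof}

\begin{proposition}\label{p_realization}
Let $F$ be a subgroup of $G$ such that every conjugate of $F$ meets every member of $\cE$. Then $F$ is admissible for $KG\langle\cE\rangle$.
\end{proposition}

\begin{proof}
Let $A$ be the algebra of all functions $G/F\to W$, with the action $(g\act r)(z)=r(g^{-1}z)$. We identify $W$ with the subalgebra of constant functions. The characteristic function $T$ of the coset $F$ is a central idempotent, and $T(g\act T)=0$ for $g\notin F$. By Lemma~\ref{l_displacing} it suffices to extend the action of $G$ to a module algebra structure over $KG\langle\cE\rangle$.

Fix $E\in\cE$ and define
\[
a_\pm\act r=u_\pm r-(t^{\pm1}\act r)u_\pm,\qquad
b_\pm\act r=v_\pm r-(t^{\pm1}\act r)v_\pm.
\]
These operators obey the Leibniz rules prescribed by the coproduct, and they commute with $t$. The computation in the proof of Lemma~\ref{l_inner}(ii) gives $a\act r=[\partial_1,r]$ and $b\act r=[\partial_2,r]$. Thus (R1) and (R2) hold.

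By hypothesis, for each $z\in G/F$ we can choose $g(z)\in E$ which fixes $z$. Let $X'$ and $Y'$ be the matrices over $A$ whose values at $z$ are the matrix units in the positions $(0,g(z))$ and $(g(z),\infty)$. Then $X'Y'=Z$, and $U'=(1+s_1X')(1+s_2Y')$ satisfies \eqref{e_U} with $X',Y'$ in place of $X,Y$. For $V=UU'^{-1}$ we obtain
\begin{equation}\label{e_V}
\begin{aligned}
[\partial_1,V]&=XV-VX',\\
[\partial_2,V]&=(Y+s_1Z)V-V(Y'+s_1Z)=YV-VY'.
\end{aligned}
\end{equation}
Let $\rho_0(r)=M_0\act r$, where $M_0$ is again the diagonal part of $M$. At a point $z$, the diagonal entries of $\rho_0(r)$ with indices $0$, $g(z)$ and $\infty$ are all equal to $r(z)$. Hence $X'$ and $Y'$ commute with $\rho_0(r)$.

Now define the action of $x_g$, $y_g$ and $c$ by
\[
M\act r=\rho(r):=V\rho_0(r)V^{-1}.
\]
The matrix $\rho(r)$ is block upper triangular with the required diagonal blocks. As $\rho$ is an algebra homomorphism, these operators also obey the Leibniz rules prescribed by the coproduct. By \eqref{e_V},
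\begin{align*}
[a,M]\act r&=[\partial_1,\rho(r)]-\rho([\partial_1,r])=\bigl[[\partial_1,V]V^{-1},\rho(r)\bigr]\\
&=[X-VX'V^{-1},\rho(r)]=[X,\rho(r)].
\end{align*}
The same computation works for $b$ and $Y$, so (R3) holds. No relation involves the variables of two different members of $\cE$, and the proof is complete.
\end{proof}

\begin{theorem}\label{t_main}
Let $K$ be a field and $G$ a group.
\begin{enumerate}[(i)]
\item A set $\Sigma$ of subgroups of $G$ is the set of admissible subgroups of a pointed Hopf $K$-algebra with group of group-like elements $G$ if, and only if, $\Sigma$ is a closed cofamily.
\item Every pointed Hopf $K$-algebra $\cH$ with group of group-like elements $G$ is a Hopf subalgebra of a pointed Hopf algebra $\cH'$ which has the same group-like elements and has no partiality.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The condition is necessary by Corollary~\ref{c_cofamily}. Let $\Sigma$ be a closed cofamily, and let $\cE$ consist of the finite subsets of $G$ which meet every member of $\Sigma$. These sets are non-empty, since $\Sigma$ is. By Lemma~\ref{l_embed}, $KG\langle\cE\rangle$ is a pointed Hopf algebra with group $G$. As $\Sigma$ is stable under conjugation, all its members are admissible by Proposition~\ref{p_realization}.

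Let $F$ be a subgroup outside $\Sigma$. No member of $\Sigma$ is contained in $F$. Hence the open sets $\{F':g\in F'\}$, with $g\in G\setminus F$, cover the compact set $\Sigma$. A finite subcover gives a set $E\in\cE$ contained in $G\setminus F$. By Proposition~\ref{p_obstruction} and Lemma~\ref{l_displacing}, $F$ is not admissible.

(ii) Take $\cH'=\cH\langle\cE\rangle$, where $\cE$ consists of the one-element subsets of $G$. By Lemma~\ref{l_embed}, it contains $\cH$ and has coradical $KG$. By Proposition~\ref{p_obstruction} and Lemma~\ref{l_displacing}, every admissible subgroup contains every element of $G$. Thus $\cH'$ has no partiality by Theorem~\ref{t_image}.
\end{proof}

Together with Theorem~\ref{t_image}, part (i) lists all the possible kernels of $K_{par}G\to\cH_{par}$: they are in bijection with the closed cofamilies in $G$.

\begin{example}
Let $G$ be finite. Then the topological condition is vacuous, and the Hopf algebra constructed in (i) is finitely presented. In the decomposition of $K_{par}G$ given in \cite{DEP}, the summands which survive in $\cH_{par}$ are those attached to the admissible subgroups. These subgroups can be any non-empty upper set in the poset of conjugacy classes of subgroups of $G$.
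\end{example}

\begin{example}
Let $G=\mathbb Z$. The subgroups $n\mathbb Z$ converge to the trivial subgroup as $n\to\infty$. Therefore, either $K_{par}\mathbb Z$ embeds in $\cH_{par}$, or the admissible subgroups are the $n\mathbb Z$ with $n$ in a finite non-empty set of positive integers closed under taking divisors. Every such set occurs.
\end{example}

\end{document}
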